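\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\title{A Jewett--Krieger Theorem for the Double-Tail Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} \rm}{\hfill $\Box$\par\medskip}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\TT}{\mathcal{T}_2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\maketitle

\begin{abstract}
Meyerovitch \cite{Me04} found that the two-sided Dyck shift has exactly three ergodic double-tail invariant probabilities. We determine which measure preserving systems can play this role on a subshift. A nontrivial $\Zd$-system of finite entropy is isomorphic to the \emph{unique} double-tail invariant probability of some subshift if and only if it has completely positive entropy. More generally, every ergodic system of positive finite entropy is the unique measure of maximal entropy of a subshift whose ergodic double-tail invariant probabilities form a topological model of its Pinsker factor.
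\end{abstract}

\section{Introduction}

Let $Y\subset A^{\Zd}$ be a subshift, where $A$ is finite and $d\ge1$. Its \emph{double-tail} relation, also called the homoclinic or Gibbs relation \cite{PS97}, is
\[\TT(Y)=\{(y,y')\in Y\times Y:\ y_i=y'_i\mbox{ for all but finitely many }i\}.\]
A Borel probability $\lambda$ on $Y$ is \emph{double-tail invariant} if $\lambda(g(B))=\lambda(B)$ whenever $g:B\to Y$ is a Borel injection with graph in $\TT(Y)$. These are the Gibbs measures of the zero potential. They are not assumed to be shift invariant. Such a probability is called \emph{ergodic} if each Borel union of double-tail classes has measure $0$ or $1$.

These probabilities have been studied one family of subshifts at a time. For $d=1$, a mixing shift of finite type has just one, the Parry measure \cite[Theorem 3.1]{PS97}. The Dyck shift has three ergodic ones, all shift invariant, and only two of them have maximal entropy \cite{Me04}. The Kalikow-type subshifts of \cite{Me13} can have uncountably many, including one which is K but not Bernoulli. Behind these examples lies a general question: what does double-tail invariance, or uniqueness of the double-tail invariant probability, say about a measure as a dynamical system?

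One restriction goes back to Rokhlin and Sinai \cite{RS61}: a shift invariant probability with trivial double tail has completely positive entropy. For $d=1$ this is the K-property. We prove that there is no other restriction, even if uniqueness is required. A \emph{system} will mean a measure preserving action of $\Zd$ on a standard probability space.

\begin{theorem}\label{thm:K}
For a nontrivial system $X$ of finite entropy the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has completely positive entropy.
\item[(b)] $X$ is isomorphic to $(Y,\nu)$, where $Y$ is a subshift and $\nu$ is a shift invariant, ergodic double-tail invariant probability.
\item[(c)] $X$ is isomorphic to $(Y,\nu)$, where $Y$ is a subshift in which every double-tail class is dense, and $\nu$ is both the only double-tail invariant probability and the only measure of maximal entropy of $Y$.
\end{enumerate}
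\end{theorem}

For instance, each of the non-Bernoulli K-automorphisms of \cite{OS73} is the unique double-tail invariant probability of a subshift. Theorem \ref{thm:K} comes from the following result about all ergodic systems of positive finite entropy.

\begin{theorem}\label{thm:main}
Let $X$ be an ergodic system with $0<h(X)<\infty$. Let $P$ be a uniquely ergodic action of $\Zd$ on a zero-dimensional compact metric space, with invariant probability $\kappa$, such that $(P,\kappa)$ is isomorphic to the Pinsker factor of $X$. Then there are a subshift $Y$, a topological factor map $\pi:Y\to P$ which is constant on double-tail classes, and a weakly continuous equivariant family of probabilities $(\nu_p)_{p\in P}$ with $\nu_p(\pi^{-1}p)=1$, such that:
\begin{enumerate}
\item The double-tail invariant probabilities of $Y$ are exactly the mixtures of the $\nu_p$, and the ergodic ones are exactly the $\nu_p$.
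\item For $\nu=\int\nu_p\,d\kappa(p)$, the system $(Y,\nu)$ is isomorphic to $X$, and $\pi$ is its Pinsker factor map.
\item $\nu$ is the only probability on $Y$ which is both shift invariant and double-tail invariant. It is also the only measure of maximal entropy.
\item For every $\varepsilon>0$, $Y$ is conjugate to the product of a mixing shift of finite type and a subshift of topological entropy less than $\varepsilon$.
\end{enumerate}
\end{theorem}

A model $P$ always exists. This is the Jewett--Krieger theorem \cite{Je70,Kr72}, in its version for abelian groups \cite{We85}, applied to the quotient of $\Zd$ which acts freely on the Pinsker factor.

The closest earlier work concerns the double-tail $\sigma$-algebra when $d=1$. Ornstein and Weiss \cite{OW75} showed that for a suitable generator it is the whole $\sigma$-algebra. Thouvenot \cite{Th08} showed that under the weak Pinsker property there is also a finite generator for which it is the Pinsker algebra, and Austin's proof of that property made this unconditional \cite[Proposition 16.9]{Au18}. That is an almost everywhere statement about one measure. It asserts nothing about double-tail invariance or about the other measures on the subshift. Theorem \ref{thm:main} contains it, in every dimension, and requires control of the double-tail class of \emph{every} point.

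Like Thouvenot, we start from the weak Pinsker property, which lets us write $X=Z\times S$ with $S$ Bernoulli and $Z$ of small entropy. Resampling $S$ gives nearly the right local statistics at most sites, for most points of $Z$. The main step, in section \ref{sec:uniform}, replaces ``most'' by ``all'' at the cost of a small change of the process. In section \ref{sec:invert} we make the resulting code invertible, using markers in the manner of Krieger \cite{Kr82}. The markers are placed at random, so that they disturb the statistics at no fixed site. They record $Z$ redundantly, in the spirit of \cite{OW75}, which excludes unwanted double-tail pairs. In section \ref{sec:limit} we iterate, and in section \ref{sec:all} we list the invariant probabilities of the limit.

\subsection{Notation and Quoted Results}

We write $|i|$ for the maximum norm, $Q_r=\{i\in\Zd:|i|\le r\}$, and $(\sigma^iy)_j=y_{i+j}$. The action on $P$ is also denoted by $\sigma$, and the measure of an abstract system by $\mu$. For two probabilities on a subshift, $\|\lambda-\lambda'\|_r$ is the maximum of $|\lambda(B)-\lambda'(B)|$ over events $B$ determined by the coordinates in $Q_r$. An ergodic system of positive entropy is free, because its stabilizer is almost surely constant, and a nonzero element acting trivially forces zero entropy.

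A \emph{code} is a continuous equivariant map from $W$, or from $P\times W$, to $W'$, where $W,W'$ are subshifts. It has a \emph{radius} $r$: for each $p$, the output at $0$ depends only on the input on $Q_r$. A \emph{process} on a system is a measurable equivariant map $\xi$ into a subshift. It is \emph{generating} if it is injective off a null set. The processes with values in a given subshift form a complete metric space under
\[\dist(\xi,\xi')=\mu\{x:\xi(x)_0\ne\xi'(x)_0\},\]
and composition with a code is continuous. If $\xi$ is generating, then every process with values in a full shift is a limit of codes applied to $\xi$.

Besides the classical theorems of Ornstein \cite{Or70} and Friedman--Ornstein \cite{FO70}, and the Rokhlin lemma for $\Zd$ \cite{KW72}, we use three results.
\begin{itemize}
\item[(A)] \cite{Au18} For every $\beta>0$, a free ergodic system is isomorphic to the product of a Bernoulli shift and a system of entropy less than $\beta$.
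\item[(R)] \cite{Kr72,Ro88} A free ergodic system of finite entropy is isomorphic to a uniquely ergodic subshift.
\item[(M)] \cite[Theorem 3.1]{Me13} A measure of maximal entropy of a subshift is preserved by every homeomorphism of the subshift which changes only the coordinates in a fixed finite set.
\end{itemize}

\section{Double-Tail Ergodicity Implies Completely Positive Entropy}

The next lemma is classical. We include a proof which works in every dimension.

\begin{lemma}\label{lem:pinsker}
Let $\nu$ be a shift invariant probability on a subshift. Every set in its Pinsker algebra $\Pi$ agrees, up to a null set, with a Borel union of double-tail classes.
\end{lemma}
\begin{proof}
Let $\mathcal F_n$ be generated by the coordinates outside $Q_n$, and let $\mathcal F_\infty=\bigcap_n\mathcal F_n$. The sets in $\mathcal F_\infty$ are unions of classes. Let $\alpha$ be a partition determined by the coordinates in $Q_r$, and let $h_n(\alpha)$ be its entropy under the subgroup $n\Zd$. For $n>r$,
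\[H(\alpha\mid\mathcal F_{n-r-1})\le h_n(\alpha)\le H(\alpha\mid\Pi).\]
The first inequality is the chain rule. The second holds because $\Pi$ has zero entropy under $n\Zd$. Thus $H(\alpha\mid\mathcal F_\infty)\le H(\alpha\mid\Pi)$. By approximation this holds for every finite partition, and we apply it to the $\Pi$-measurable ones.
\end{proof}

This proves (b)$\Rightarrow$(a) in Theorem \ref{thm:K}. The implication (c)$\Rightarrow$(b) holds because conditioning on a union of classes preserves double-tail invariance.

\section{Two Families of Subshifts}

\subsection{Row Shifts}

Take a mixing one-dimensional shift of finite type with positive entropy. The associated \emph{row shift} $S$ consists of the configurations on $\Zd$ whose restriction to each line parallel to $e_1$ belongs to it. Let $m_S$ be the probability under which the rows are independent and have the Parry measure.

The measure $m_S$ has full support and entropy $h(S):=\htop(S)$. Applying \cite{FO70} to each row shows that it is Bernoulli. Products of row shifts are row shifts. The numbers $h(S)$ are dense in $(0,\infty)$, since a graph made of $q$ loops of length $n$ and one loop of length $n+1$ has entropy between $\frac1n\log q$ and $\frac1n\log(q+1)$.

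Every double-tail class of $S$ is dense. The relation $\TT(S)$ is generated by countably many \emph{swaps}: homeomorphisms which exchange two words occupying the same interval of one row and having a long common prefix and suffix.

\begin{lemma}\label{lem:row}
Let $W$ be a standard Borel space. A probability on $W\times S$ is invariant under the swaps of $S$ if and only if it has the form $\lambda_W\times m_S$. In particular, $m_S$ is the only double-tail invariant probability of $S$, and it is ergodic.
\end{lemma}
\begin{proof}
The Parry measure is the only double-tail invariant probability on a single row \cite[Theorem 3.1]{PS97}. So products are invariant. Conversely, let $\lambda$ be invariant, fix a row, and let $B$ be an event depending on $W$ and on the other rows. The image of $\lambda|_B$ on the fixed row is double-tail invariant, hence equal to $\lambda(B)$ times the Parry measure. Thus each row has the Parry measure and is independent of everything else.
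\end{proof}

A \emph{splitting} of $X$ is an isomorphism $X\cong Z\times(S,m_S)$, where $S$ is a row shift and $h(Z)>0$. We then simply write $X=Z\times S$.

\begin{lemma}\label{lem:split}
Let $X$ be ergodic with $0<h(X)<\infty$, and let $\beta>0$. There is a splitting with $h(Z)<\beta$. In every splitting, $X$ and $Z$ have the same Pinsker algebra.
\end{lemma}
\begin{proof}
By (A), $X\cong Z'\times B$, with $B$ Bernoulli and $h(Z')<\frac12\min(\beta,h(X))$. Choose $S$ with $h(B)-\beta/2<h(S)<h(B)$. Ornstein's theorem, applied to each row, gives $B\cong B'\times S$ with $B'$ Bernoulli. Take $Z=Z'\times B'$.

For the second assertion, represent $Z$ on a subshift by (R). Each section $\{s:(z,s)\in C\}$ of a Borel union $C$ of double-tail classes has measure $0$ or $1$, by Lemma \ref{lem:row}. By Lemma \ref{lem:pinsker}, the Pinsker algebra of $X$ is therefore measurable with respect to $Z$.
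\end{proof}

\subsection{Net Shifts}

A subset of $\Zd$ is \emph{$K$-sparse} if its distinct points are at distance more than $K$. A \emph{hole} is a site at distance more than $K$ from all its points. A \emph{$K$-net} is a $K$-sparse set without holes. We apply these words to a configuration through its support, the set of sites with nonzero symbols. Put
\begin{align*}
\Omega(K,q)&=\{u\in\{0,1,\dots,q\}^{\Zd}: u\mbox{ is $K$-sparse}\},\\
\Sigma(K,q)&=\{w\in\{0,1,\dots,q,\star,\bullet\}^{\Zd}: w\mbox{ is a $K$-net}\}.
\end{align*}
We call $\Sigma(K,q)$ a \emph{net shift}, and $c=|Q_K|^{-1}\log q$ its \emph{capacity}. A maximal $K$-sparse subset of a finite set $F$ has at least $|F|/|Q_K|$ points. Hence
\begin{equation}\label{eq:capacity}
\#\{u\in\Omega(K,q): u\mbox{ is supported in }F\}\ge e^{c|F|}.
\end{equation}

We need two local operations. \emph{Thinning} replaces by $0$ every nonzero symbol which has another nonzero symbol within distance $K$. It is a code of radius $K$ from $\{0,\dots,q\}^{\Zd}$ to $\Omega(K,q)$, and it fixes each point of $\Omega(K,q)$. \emph{Filling} a $K$-sparse configuration with a nonzero symbol, along a finite list of $K$-sparse sets, means going through the list in order and writing that symbol at each site of the current set which is currently a hole. The result is $K$-sparse, differs from the original only at holes of the original, and has no hole in any of the listed sets.

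A \emph{good process} on $X$ in $\Sigma(K,q)$ is a generating process with values in $\Sigma(K,q)\cap\Omega(K,q)$, where the capacity exceeds $h(X)$. It leaves the symbols $\star$ and $\bullet$ unused.

\begin{lemma}\label{lem:good}
Let $Z$ be ergodic with $0<h(Z)<\beta<\infty$. For all large $K$ there is a good process on $Z$ in $\Sigma(K,\lceil e^{\beta|Q_K|}\rceil)$.
\end{lemma}
\begin{proof}
By (R) and the variational principle, we may take $Z$ to be a subshift of topological entropy $h(Z)$. For large $K$ it has at most $e^{\beta|Q_K|}$ patterns on $Q_K$, and we number them starting from $1$. By exhaustion, choose a measurable set $D\subset Z$ which is maximal, modulo null sets, subject to $D\cap\sigma^iD=\emptyset$ for $0<|i|\le K$. Since the action is free, $\{a:\sigma^az\in D\}$ is almost surely a $K$-net. At each point $a$ of this net write the number of the pattern of $z$ on $a+Q_K$. These cubes cover $\Zd$, so the process is generating. The capacity is at least $\beta$.
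\end{proof}

\section{Making the Conditional Laws Uniform}\label{sec:uniform}

From now on $(P,\kappa)$ is fixed as in Theorem \ref{thm:main}. A system is \emph{admissible} if it is ergodic, has positive finite entropy, and comes with a factor map $\varpi$ onto $(P,\kappa)$ which generates its Pinsker algebra. If $X=Z\times S$ is a splitting of an admissible system, then $\varpi$ is a function of $z$ and $Z$ is admissible, by Lemma \ref{lem:split}.

\begin{lemma}\label{lem:sample}
Let $S$ be a row shift, $E$ a finite set, and $(\lambda_p)$ a measurable family of probabilities on $E^{\Zd}$ with $\lambda_{\sigma^ip}=\sigma^i_*\lambda_p$ almost everywhere. For all $t$ and $\delta>0$ there is a code $\theta:P\times S\to E^{\Zd}$ with
\[\int\|\theta(p,\cdot)_*m_S-\lambda_p\|_t\,d\kappa(p)<\delta.\]
The same holds with $P$ replaced by a point.
\end{lemma}
\begin{proof}
Take a Rokhlin tower $(\sigma^iB)_{i\in Q_n}$ in $S$ whose levels with $i\in Q_{n-t}$ have total measure more than $1-\delta/2$. Let $U:B\to[0,1]$ be uniformly distributed under $m_S(\cdot\mid B)$. Let $g:P\times[0,1]\to E^{\Zd}$ be measurable, with $g(p,\cdot)$ sending Lebesgue measure to $\lambda_p$. For $b\in B$ and $i\in Q_n$ set
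\[\theta'(p,\sigma^ib)_0=g(\sigma^{-i}p,U(b))_i.\]
Use a fixed letter off the tower, and extend equivariantly. For almost every $p$, conditionally on any level with $i\in Q_{n-t}$, the pattern of $\theta'(p,s)$ on $Q_t$ has its $\lambda_p$-distribution. So $\theta'$ satisfies the inequality with $\delta/2$. Since $P\times S$ is zero-dimensional, $\theta'_0$ is a limit in measure of continuous $E$-valued functions, and a good enough approximation gives $\theta$.
\end{proof}

In the next proposition, (b) and (c) hold for all inputs, with no exceptional set.

\begin{proposition}\label{prop:uniform}
Let $X=Z_1\times S_1$ be a splitting of an admissible system, and let $\xi$ be a process on $X$ with values in $\Sigma(K,q)\cap\Omega(K,q)$. Let $\ell\ge K$ and $0<\eta<1$. Then there are a splitting $Z_1=Z\times S_2$, a generating process $\zeta:Z\to E^{\Zd}$, and a code
\[\Psi:P\times E^{\Zd}\times S\to\Omega(K,q),\qquad S=S_1\times S_2,\]
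with the following properties. Write $s=(s^1,s^2)$, and let $\mathcal L_{p,v}$ be the law of $(\Psi(p,v,s),s^1)$ when $s$ has law $m_S$.
\begin{enumerate}
\item[(a)] The process $\Psi(\varpi(z),\zeta(z),s)$ is at distance less than $\eta$ from $\xi$.
\item[(b)] $\|\mathcal L_{p,v}-\mathcal L_{p,v'}\|_\ell<\eta$ for all $p,v,v'$.
\item[(c)] $m_S\{s:\Psi(p,v,s)\mbox{ has a hole at }0\}<\eta$ for all $p,v$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to obtain the three bounds with $7\eta$. Choose an integer $L>2(\ell+K)/\eta$ and put $\delta=\eta^2/|Q_{L+K}|$.

\emph{Step 1: the splitting.} Repeated use of Lemma \ref{lem:split} gives a decreasing sequence of factors of $Z_1$, each complemented by a row shift, with entropies tending to $0$. Their intersection has zero entropy and contains the Pinsker algebra, so it is the Pinsker algebra. By the reverse martingale theorem, one of these splittings $Z_1=Z\times S_2$ satisfies
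\begin{equation}\label{eq:mart}
\int\|\Theta_z-\overline\Theta_{\varpi(z)}\|_\ell\,d\mu(z)<\delta,
\end{equation}
where $\Theta_z$ and $\overline\Theta_p$ are the conditional laws of $(\xi,s^1)$ given $z$ and given $\varpi=p$. Fix it, and fix a generating process $\zeta:Z\to E^{\Zd}$ with $E$ finite.

\emph{Step 2: a code which leaves few holes.} Give the site $i$ the colour $(\sigma^is)|_{Q_t}$. Call it \emph{distinguished} if no other site within distance $K$ has the same colour. Since $(S,m_S)$ is free, we can fix $t$ so that $0$ is distinguished with probability more than $1-\eta$. The distinguished sites of any one colour form a $K$-sparse set. Let $\rho(u,s)$ be obtained by thinning $u$ and then filling with the symbol $1$ along these sets. Then $\rho$ is a code, and $\rho(\xi,s)=\xi$.

The pair $(\zeta,s)$ generates $X$. Choose a code $\psi_0:E^{\Zd}\times S\to\{0,\dots,q\}^{\Zd}$ with $\psi_0(\zeta,s)$ close enough to $\xi$, and put $\psi(v,s)=\rho(\psi_0(v,s),s)$. We obtain a code into $\Omega(K,q)$ with
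\begin{gather}
\mu\{\psi(\zeta(z),s)\ne\xi(z,s)\mbox{ somewhere on }Q_\ell\}<\delta,\label{eq:psi}\\
m_S\{s:\psi(v,s)\mbox{ has a hole at }0\}<\eta\quad\mbox{for every }v.\label{eq:hole}
\end{gather}
Let $\Lambda_v$ be the law of $(\psi(v,s),s^1)$.

\emph{Step 3: a substitute for $v$.} Let $\lambda_p$ be the conditional law of $\zeta$ given $\varpi=p$. Apply Lemma \ref{lem:sample} with accuracy $\delta$, on the window whose radius is $\ell$ plus the radius of $\psi$. For the resulting code $\theta$ put
\[\Lambda^*_p=\int\Lambda_{\theta(p,s')}\,dm_S(s').\]
With $p=\varpi(z)$, consider the list
\[\Lambda_{\zeta(z)},\qquad\Theta_z,\qquad\overline\Theta_p,\qquad\int\Lambda_v\,d\lambda_p(v),\qquad\Lambda^*_p.\]
Consecutive terms are at mean $\|\cdot\|_\ell$-distance less than $\delta$. The reasons are, in order, \eqref{eq:psi}, \eqref{eq:mart}, \eqref{eq:psi} again, and the choice of $\theta$. Call a site $i$ \emph{bad} for $(p,v)$ if
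\[\|\Lambda_{\sigma^iv}-\Lambda^*_{\sigma^ip}\|_\ell>\eta.\]
This is a clopen condition on $(p,v)$, as both marginals are locally constant. By Markov's inequality,
\begin{equation}\label{eq:bad}
\mu\{z:0\mbox{ is bad for }(\varpi(z),\zeta(z))\}\le4\delta/\eta.
\end{equation}

\emph{Step 4: switching at a random distance from the bad sites.} Let $D_i(p,v)$ be the smaller of $L$ and the distance from $i$ to the set of bad sites. By Lemma \ref{lem:sample} over a point, there is a code $\tau:S\to\{0,\dots,L-1\}^{\Zd}$ whose law is within $\eta$, on $Q_{\ell+K}$, of the uniform distribution on the $L$ constant configurations. For $s,s',s''\in S$, let $\Psi'(p,v,s,s',s'')$ be the thinning of the configuration
\[i\mapsto\begin{cases}\psi(v,s)_i&\mbox{if }D_i(p,v)>\tau(s'')_i,\\
\psi(\theta(p,s'),s)_i&\mbox{otherwise.}\end{cases}\]
This is a code into $\Omega(K,q)$.

Fix any $(p,v)$, and let $s,s',s''$ be independent with law $m_S$. Let $A_1$ be the event that the first case applies throughout $Q_{\ell+K}$, and $A_2$ the event that the second does. They depend only on $s''$. The function $i\mapsto D_i$ is $1$-Lipschitz, so at most $2(\ell+K)$ constant thresholds produce both cases in $Q_{\ell+K}$. Hence $A_1\cup A_2$ has probability at least $1-2\eta$.

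Conditionally on $A_2$, the law of $(\Psi',s^1)$ on $Q_\ell$ is that of $\Lambda^*_p$. Conditionally on $A_1$ it is that of $\Lambda_v$, and $A_1$ can occur only if $0$ is not bad. Therefore
\begin{equation}\label{eq:close}
\|\mathrm{law}(\Psi',s^1)-\Lambda^*_p\|_\ell\le3\eta\qquad\mbox{for all }p,v.
\end{equation}

\emph{Step 5: removing the extra randomness.} Put
\[\Psi(p,v,s)=\Psi'(p,v,s,\sigma^{ke_1}s,\sigma^{2ke_1}s).\]
The pattern of $(\Psi',s^1)$ on $Q_\ell$ depends on $s,s',s''$ through a finite window, the same for all $(p,v)$. On that window, the law of $(s,\sigma^{ke_1}s,\sigma^{2ke_1}s)$ tends to the product law as $k\to\infty$. So for large $k$, \eqref{eq:close} gives $\|\mathcal L_{p,v}-\Lambda^*_p\|_\ell<\frac72\eta$ for all $p,v$. This proves (b), and together with \eqref{eq:hole} it proves (c).

If $Q_{L+K}$ contains no bad site, then $D_i=L$ on $Q_K$, and so $\Psi(p,v,s)_0=\psi(v,s)_0$. By \eqref{eq:psi} and \eqref{eq:bad}, the distance in (a) is at most $\delta+4\delta|Q_{L+K}|/\eta\le5\eta$.
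\end{proof}

\section{Making the Code Invertible}\label{sec:invert}

The following proposition is the inductive step of the construction.

\begin{proposition}\label{prop:step}
Let $\xi$ be a good process in $\Sigma=\Sigma(K,q)$ on an admissible system $X$. Let $\chi$ be a continuous equivariant map from $P$ to a subshift, $R\ge1$ an integer, and $0<\varepsilon<1$. Then there are a splitting $X=Z\times S$ with $h(Z)<\varepsilon$, a good process $\xi'$ on $Z$ in a net shift $\Sigma'=\Sigma(K',q')$ with $K'\ge R$, and a code $\Phi:P\times\Sigma'\times S\to\Sigma$ such that:
\begin{enumerate}
\item[(i)] $\Phi(p,w,s)$ determines $\chi(p)$, $w$ and $s$.
\item[(ii)] If $\Phi(p,w,s)$ and $\Phi(p',w',s')$ agree outside $Q_R$, then $w=w'$.
\item[(iii)] $\|\Phi(p,w,\cdot)_*m_S-\Phi(p,w',\cdot)_*m_S\|_R<\varepsilon$ for all $p,w,w'$.
\item[(iv)] The process $\Phi(\varpi(z),\xi'(z),s)$ is at distance less than $\varepsilon$ from $\xi$.
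\end{enumerate}
\end{proposition}

We take the code of Proposition \ref{prop:uniform} as a draft and divide $\Zd$ into large cells. In each cell a small cube, chosen at random, is overwritten with the information that the draft fails to convey.

\medskip
\begin{proof}
\emph{Step 1: the constants and the draft.} Let $c>h(X)$ be the capacity of $\Sigma$. Choose an integer $M>15|Q_{R+K}|/\varepsilon$, and then $0<\beta<\varepsilon$ with
\begin{equation}\label{eq:beta}
h(X)+(5^d+2)(6M)^d\beta<c.
\end{equation}
Take a splitting $X=Z_1\times S_1$ with $h(Z_1)<\beta$, and let $B$ be the alphabet of $S_1$. Choose $0<\alpha<1/4$ so small that, for every $n$, there are at most $e^{\beta n}$ ways to select at most $2\alpha n$ out of $n$ sites and label them with letters of $B$. Put $\eta=\alpha/M$.

Since $\xi$ is generating, there is a code $\Delta:\Omega(K,q)\to B^{\Zd}$, of some radius $r$, with $\dist(\Delta\xi,s^1)<\eta$. Apply Proposition \ref{prop:uniform} with $\ell=\max(r,R,K)$ and accuracy $\eta/|Q_\ell|$. This gives $Z$, $S=S_1\times S_2$, $\zeta$ and $\Psi$. Both $h(Z)$ and $h(S_2)$ are less than $\beta$. Put
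\[e(p,v)=m_S\{s:\Delta(\Psi(p,v,s))_0\ne s^1_0\},\qquad\bar e(p)=\max_ve(p,v).\]
These functions are continuous. By (a), the mean of $e(\varpi(z),\zeta(z))$ is at most $2\eta$. By (b), it follows that $\int\bar e\,d\kappa\le3\eta$. Since $P$ is uniquely ergodic, all large $N$ satisfy
\begin{equation}\label{eq:errors}
\sum_{i\in Q_{2N}}\bar e(\sigma^ip)\le4\eta|Q_{2N}|\qquad\mbox{for every }p.
\end{equation}

Let $t>2K+R$ be a large integer, and put
\[N=3Mt,\qquad K'=2N,\qquad q'=\lceil e^{\beta|Q_{2N}|}\rceil.\]
Note that $|Q_{2N}|\le(6M)^d|Q_t|$. Lemma \ref{lem:good} gives a good process $\xi'$ on $Z$ in $\Sigma'$. Choose a code $b:\Sigma'\to E^{\Zd}$ with $b\xi'$ so close to $\zeta$ that
\begin{equation}\label{eq:draft}
\dist(\Psi(\varpi,b\xi',s),\xi)<\eta.
\end{equation}
The \emph{draft} of $(p,w,s)$ is $u=\Psi(p,b(w),s)$. A site $i$ is an \emph{error} if $\Delta(u)_i\ne s^1_i$. The estimates below, as $t\to\infty$, are uniform in $(p,w,s)$ and do not involve $\xi'$ or $b$. So $t$ can be fixed before these two are chosen.

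\emph{Step 2: cells, headers and bodies.} The support of $w$ is a $2N$-net. To each of its points $a$ we attach a \emph{cell} $C_a$. The cubes $a+Q_N$ are disjoint, and $a+Q_N$ is put in $C_a$. Every remaining site goes to the lexicographically first point of the net within distance $2N$ of it. The cells partition $\Zd$, and $a+Q_N\subset C_a\subset a+Q_{2N}$.

Since $m_S$ has no atoms, there is a continuous function $j:S\to\{0,\dots,M-1\}$ taking each value with probability at most $2/M$. The \emph{header} of $C_a$ is the cube
\[a+3t\,j(\sigma^as)e_1+Q_t.\]
Its $M$ possible positions are disjoint and lie in $a+Q_{N-2t}$. The rest of the cell is its \emph{body} $C_a'$, which has at least $t^d$ sites. The cell is \emph{regular} if it contains at most $\alpha|Q_{2N}|$ errors.

A body is a Boolean combination of cubes of side at most $4N+1$, whose number is bounded in terms of $d$. So for fixed $k$, only $O(t^{d-1})$ of its sites $i$ have $i+Q_k\not\subset C'_a$. In particular it is a union of $O(t^{d-1})$ row intervals, and hence $S_1$ has at most
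\begin{equation}\label{eq:body}
\exp\big(h(S_1)|C'_a|+O(t^{d-1})\big)
\end{equation}
patterns on it.

\emph{Step 3: the message of a cell.} The message of $C_a$ consists of the following items, with positions given relative to $a$:
\begin{enumerate}
\item the number $j(\sigma^as)$, and whether the cell is regular;
\item the pattern of $w$ on $a+Q_{5N}$;
\item the patterns of $\chi(p)$ and of $s^2$ on $a+Q_{2N}$;
\item the pattern of $s^1$ on the header;
\item for a regular cell, the sites $i\in C_a'$ which are errors or have $i+Q_r\not\subset C'_a$, together with the letters $s^1_i$ at those sites.
\end{enumerate}
We count the possible messages. The cube $Q_{5N}$ is covered by $5^d$ translates of $Q_N$, each containing at most one point of the net. So item 2 has at most $(1+(q'+2)|Q_N|)^{5^d}$ values. The subshift $\chi(P)$ has zero entropy, by the variational principle, so item 3 has at most $\exp(\beta|Q_{2N}|+o(t^d))$ values. Item 4 has at most $\exp(h(X)|Q_t|+o(t^d))$ values. For large $t$, item 5 lists at most $2\alpha|Q_{2N}|$ sites, and so has at most $\exp(\beta|Q_{2N}|)$ values. The total is at most
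\[\exp\big(h(X)|Q_t|+(5^d+2)\beta|Q_{2N}|+o(t^d)\big).\]
By \eqref{eq:beta} and \eqref{eq:capacity}, for large $t$ we can fix an injection from the messages to the elements of $\Omega(K,q)$ supported in $Q_{t-K}\setminus Q_K$.

\emph{Step 4: definition of $\Phi$.} First define a configuration $\Phi^0(p,w,s)$.
\begin{itemize}
\item On each header write the encoded message, with $\star$ at the centre.
\item On the body of a regular cell keep the draft $u$.
\item On the body of an irregular cell write an element of $\Omega(K,q)$, supported in $\{i:i+Q_K\subset C_a'\}$, which encodes the pattern of $s^1$ on $C_a'$.
\end{itemize}
In the last case we use an injection fixed in advance for each shape $C_a'-a$. It exists for large $t$ by \eqref{eq:capacity} and \eqref{eq:body}, since $h(S_1)<c$.

Each newly written nonzero symbol is at distance more than $K$ from the complement of its header or body. So $\Phi^0$ is $K$-sparse. Colour each site $i\in C_a$ by $i-a\in Q_{2N}$. Each colour class is $2N$-sparse, hence $K$-sparse. Let $\Phi$ be obtained by filling $\Phi^0$ with the symbol $\bullet$ along the colour classes. The result lies in $\Sigma$. All these operations are local and equivariant, so $\Phi$ is a code.

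\emph{Step 5: proof of (i) and (ii).} Replacing $\bullet$ by $0$ recovers $\Phi^0$. The symbols $\star$ locate the headers, and so we can read all the messages. These give $w$, the cells, $\chi(p)$, $s^2$, and $s^1$ on the headers. On the body of an irregular cell, $s^1$ is encoded directly. At a site $i$ in the body of a regular cell, either $s^1_i$ is listed in item 5, or $s^1_i=\Delta(u)_i$ and $u=\Phi^0$ on $i+Q_r$. This proves (i).

Suppose two outputs agree outside $Q_R$. Distinct headers are more than $4t$ apart, so at most one header of the first output meets $Q_R$. Each of the others is also a header of the second output, with the same message. Thus $w=w'$ on $a+Q_{5N}$ for all points $a$ in the support of $w$, with at most one exception. Every site $i$ is within $5N$ of two distinct points of that support, namely points within $2N$ of $i+3Ne_1$ and of $i-3Ne_1$. This proves (ii).

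\emph{Step 6: proof of (iii) and (iv).} Fix any $(p,w)$ and let $s$ be random. A given site lies in a header with probability at most $2/M$. By \eqref{eq:errors} and Markov's inequality, its cell is irregular with probability at most $4\eta/\alpha=4/M$. By (c), it is a hole of $u$ with probability at most $\eta\le1/M$. If none of these events occurs at any site of $Q_{R+K}$, then $\Phi^0=u$ on $Q_{R+K}$ and $\Phi^0$ has no hole in $Q_R$. Therefore
\[m_S\{s:\Phi(p,w,s)\ne u\mbox{ somewhere on }Q_R\}\le7|Q_{R+K}|/M.\]
With (b), this bounds the distance in (iii) by $14|Q_{R+K}|/M+\eta<\varepsilon$. With \eqref{eq:draft} and the independence of $z$ and $s$, it gives (iv).
\end{proof}

\section{Construction of the Subshift}\label{sec:limit}

Let $X_0=X$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:good} it has a good process $\xi_0$ in a net shift $\Sigma_0$. Take a refining sequence of finite clopen partitions which separates the points of $P$, and let $\chi_1,\chi_2,\dots$ be the associated maps from $P$ to subshifts.

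At stage $n\ge1$ we apply Proposition \ref{prop:step} to $X_{n-1},\xi_{n-1},\chi_n$, with parameters $R_n,\varepsilon_n$ specified below. We obtain a splitting $X_{n-1}=X_n\times S_n$, a good process $\xi_n$ on $X_n$ in a net shift $\Sigma_n$, and a code
\[\Phi_n:P\times\Sigma_n\times S_n\to\Sigma_{n-1}.\]
Write $S^{(n)}=S_1\times\dots\times S_n$, with measure $m^{(n)}$ and points $\mathbf s=(s_1,\dots,s_n)$. Define codes $F_n:P\times\Sigma_n\times S^{(n)}\to\Sigma_0$ by $F_0(p,w)=w$ and
\[F_n(p,w,s_1,\dots,s_n)=F_{n-1}(p,\Phi_n(p,w,s_n),s_1,\dots,s_{n-1}).\]
By (i) and compactness, $F_n(p,w,\mathbf s)\mapsto(w,\mathbf s)$ is a well defined code on the image of $F_n$. Let $r_n$ be a radius both for it and for $F_n$. We take
\[R_n=n+r_{n-1}.\]

For $k\le n$ define processes $\xi_{k,n}:X_k\to\Sigma_k$ by
\[\xi_{n,n}=\xi_n,\qquad\xi_{k-1,n}=\Phi_k(\varpi,\xi_{k,n},s_k).\]
They are generating, by (i). So after stage $n$ we can choose a code $\Gamma_n$, from $\Sigma_0$ to the full shift on its alphabet, with $\dist(\Gamma_n\xi_{0,n},\xi_0)<1/n$.

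By (iv), $\dist(\xi_{n-1,n},\xi_{n-1,n-1})<\varepsilon_n$. Composition with the codes already chosen is continuous. We can therefore take $\varepsilon_n\le2^{-n}$ so small that
\[\dist(\xi_{k,n},\xi_{k,n-1})<2^{-n}\quad(0\le k<n),\qquad
\dist(\Gamma_k\xi_{0,n},\xi_0)<1/k\quad(1\le k<n).\]
This completes the induction. The limits $\xi_{k,\infty}=\lim_n\xi_{k,n}$ are processes on $X_k$, and they satisfy
\begin{equation}\label{eq:limit}
\xi_{k-1,\infty}=\Phi_k(\varpi,\xi_{k,\infty},s_k).
\end{equation}
Since $\dist(\Gamma_k\xi_{0,\infty},\xi_0)\le1/k$ for all $k$, the process $\xi_{0,\infty}$ is generating.

Let $Y_n$ be the set of those $w_n\in\Sigma_n$ for which there are $p\in P$ and $(w_k,s_k)\in\Sigma_k\times S_k$, $k>n$, with
\[w_{k-1}=\Phi_k(p,w_k,s_k)\qquad\mbox{for all }k>n.\]
By compactness, $Y_n$ is a subshift, and these equations have a solution for every $p$. By (i), $w_n$ determines $w_k$, $s_k$ and $\chi_k(p)$ for all $k>n$, and hence it determines $p$. Again by compactness, $w_n\mapsto p$ is a topological factor map $\pi_n:Y_n\to P$.

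Put $Y=Y_0$ and $\pi=\pi_0$. For each $n$ the map
\[G_n:Y_n\times S^{(n)}\to Y,\qquad G_n(w,\mathbf s)=F_n(\pi_n(w),w,\mathbf s),\]
is a conjugacy, and $\pi(G_n(w,\mathbf s))=\pi_n(w)$.

By \eqref{eq:limit}, $\xi_{n,\infty}$ takes values in $Y_n$, $\pi_n\xi_{n,\infty}=\varpi$, and $\xi_{0,\infty}=G_n(\xi_{n,\infty},\mathbf s)$. Let $\nu$ be the law of $\xi_{0,\infty}$. We have proved:

\begin{proposition}\label{prop:model}
The system $(Y,\nu)$ is isomorphic to $X$, and $\pi$ is its Pinsker factor map. For every $n$, $\nu$ has the form $G_{n*}(\lambda_n\times m^{(n)})$.
\end{proposition}

\section{All the Double-Tail Invariant Probabilities}\label{sec:all}

We first identify the double-tail relation of $Y$, and then its invariant probabilities.

\begin{lemma}\label{lem:relation}
A pair $(y,y')$ belongs to $\TT(Y)$ if and only if, for some $n$,
\[y=G_n(w,\mathbf s),\qquad y'=G_n(w,\mathbf s'),\qquad(\mathbf s,\mathbf s')\in\TT(S^{(n)}).\]
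Consequently $\pi$ is constant on classes, and a probability on $Y$ is double-tail invariant if and only if it has the form $G_{n*}(\lambda_n\times m^{(n)})$ for every $n$.
\end{lemma}
\begin{proof}
Conjugacies preserve the double-tail relation, so the condition is sufficient. Suppose $y,y'$ agree outside $Q_n$, with $n\ge1$. Their coordinates in $Y_{n-1}$ agree outside $Q_{n+r_{n-1}}=Q_{R_n}$. By (ii), their coordinates in $Y_n$ are equal. Their coordinates in $S^{(n)}$ are double-tail related, as $G_n$ is a conjugacy.

Thus $\TT(Y)$ is generated by the countably many homeomorphisms
\begin{equation}\label{eq:swaps}
G_n\circ(\mathrm{id}\times g)\circ G_n^{-1},\qquad n\ge1,\quad g\mbox{ a swap of }S^{(n)}.
\end{equation}
The last assertion now follows from Lemma \ref{lem:row}.
\end{proof}

\begin{lemma}\label{lem:converge}
There is a weakly continuous equivariant family $(\nu_p)_{p\in P}$ of probabilities on $Y$, with $\nu_p(\pi^{-1}p)=1$, such that for every continuous $f$ on $Y$,
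\[\sup_{w\in Y_n}\left|\int f(G_n(w,\mathbf s))\,dm^{(n)}(\mathbf s)-\int f\,d\nu_{\pi_n(w)}\right|\longrightarrow0.\]
\end{lemma}
\begin{proof}
Let $f:\Sigma_0\to[0,1]$ depend only on the coordinates in $Q_k$, and put
\[f_n(p,w)=\int f(F_n(p,w,\mathbf s))\,dm^{(n)}(\mathbf s),\qquad(p,w)\in P\times\Sigma_n.\]
These functions are continuous, and
\[f_n(p,w)=\int f_{n-1}(p,\Phi_n(p,w,s))\,dm_{S_n}(s).\]
So the intervals $I_n(p)=[\min_wf_n(p,w),\max_wf_n(p,w)]$ decrease with $n$. For $n>k$, the function $f_{n-1}(p,\cdot)$ depends only on the coordinates in $Q_{R_n}$. By (iii), $I_n(p)$ then has length at most $\varepsilon_n$. Hence the intervals shrink, uniformly in $p$, to a point which depends continuously on $p$.

Such functions $f$ span a dense subspace of $C(\Sigma_0)$. Therefore, for any choice of $w_n\in\pi_n^{-1}(p)$, the probabilities $G_{n*}(\delta_{w_n}\times m^{(n)})$ converge to a limit $\nu_p$ which does not depend on the choice, with the stated uniformity and continuity. They are carried by the closed set $\pi^{-1}p$, and so is $\nu_p$. Equivariance follows by replacing $w_n$ with $\sigma^iw_n$.
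\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\le n$, the measure $G_{n*}(\delta_w\times m^{(n)})$ has the form $G_{k*}(\lambda_k\times m^{(k)})$. This form is preserved by weak limits. By Lemma \ref{lem:relation}, each $\nu_p$ is double-tail invariant, and so is each mixture of them.

Conversely, let $\lambda$ be double-tail invariant. Write $\lambda=G_{n*}(\lambda_n\times m^{(n)})$, so that $\pi_{n*}\lambda_n=\pi_*\lambda$. Integrating the estimate of Lemma \ref{lem:converge} against $\lambda_n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:mixture}
\lambda=\int\nu_p\,d(\pi_*\lambda)(p).
\end{equation}
In particular $\nu_p$ is the only double-tail invariant probability carried by $\pi^{-1}p$, and so it is ergodic. If $\lambda$ is ergodic, then $\pi$ is almost surely constant, so $\lambda$ is one of the $\nu_p$. This proves part 1.

By Proposition \ref{prop:model} and Lemma \ref{lem:relation}, $\nu$ is double-tail invariant. Since $\pi_*\nu=\kappa$, equation \eqref{eq:mixture} gives $\nu=\int\nu_p\,d\kappa(p)$. This proves part 2.

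If $\lambda$ is both double-tail invariant and shift invariant, then $\pi_*\lambda=\kappa$ by unique ergodicity, and $\lambda=\nu$ by \eqref{eq:mixture}. Every subshift has a measure of maximal entropy. Each of the maps \eqref{eq:swaps} changes only a fixed finite set of coordinates, so by (M) every such measure on $Y$ is double-tail invariant. It is therefore $\nu$. This proves part 3.

Finally, $\htop(Y)=h(X)$, so $\htop(Y_n)=h(X)-h(S^{(n)})=h(X_n)<\varepsilon_n$. The conjugacies $G_n$ give part 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Only (a)$\Rightarrow$(c) remains. A nontrivial system with completely positive entropy is ergodic and has positive entropy. Apply Theorem \ref{thm:main} with $P$ a point, and let $Y'$ be the support of $\nu$.

By Proposition \ref{prop:model}, $Y'=G_n(\operatorname{supp}\lambda_n\times S^{(n)})$ for each $n$. By Lemma \ref{lem:relation}, $Y'$ is a union of double-tail classes of $Y$. So $\nu$ is the only double-tail invariant probability of $Y'$. It is also the only measure of maximal entropy of $Y'$.

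Let $y\in Y'$, and let $w_n$ be its coordinate in $Y_n$. The classes of $S^{(n)}$ are dense, so the closure of the class of $y$ contains $G_n(\{w_n\}\times S^{(n)})$ for all $n$. By Lemma \ref{lem:converge}, these sets carry probabilities converging to $\nu$. Hence the class of $y$ is dense in $Y'$.
\end{proof}

For $d=1$ the alphabet can be taken as small as in Krieger's generator theorem. Indeed, $Y$ factors onto $Y_n$, whose points have nonempty $n$-sparse supports, so $Y$ has no periodic points. By the embedding theorem of \cite{Kr82}, it is conjugate to a subshift of the full $k$-shift whenever $\log k>h(X)$. All the conclusions of Theorems \ref{thm:K} and \ref{thm:main} are invariant under conjugacy.

\begin{thebibliography}{99}

\bibitem{Au18}
T. Austin, Measure concentration and the weak Pinsker property, Publ. Math. IH\'ES 128 (2018) 1--119.

\bibitem{FO70}
N. Friedman and D. Ornstein, On isomorphism of weak Bernoulli transformations, Adv. Math. 5 (1970) 365--394.

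\bibitem{Je70}
R. Jewett, The prevalence of uniquely ergodic systems, J. Math. Mech. 19 (1970) 717--729.

\bibitem{KW72}
Y. Katznelson and B. Weiss, Commuting measure-preserving transformations, Israel J. Math. 12 (1972) 161--173.

\bibitem{Kr72}
W. Krieger, On unique ergodicity, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972) 327--346.

\bibitem{Kr82}
W. Krieger, On the subsystems of topological Markov chains, Ergodic Theory Dynam. Systems 2 (1982) 195--202.

\bibitem{Me04}
T. Meyerovitch, Double-tail invariant measures of the Dyck shift, arXiv preprint (August 2004).

\bibitem{Me13}
T. Meyerovitch, Gibbs and equilibrium measures for some families of subshifts, Ergodic Theory Dynam. Systems 33 (2013) 934--953.

\bibitem{Or70}
D. Ornstein, Bernoulli shifts with the same entropy are isomorphic, Adv. Math. 4 (1970) 337--352.

\bibitem{OS73}
D. Ornstein and P. Shields, An uncountable family of K-automorphisms, Adv. Math. 10 (1973) 63--88.

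\bibitem{OW75}
D. Ornstein and B. Weiss, Every transformation is bilaterally deterministic, Israel J. Math. 21 (1975) 154--158.

\bibitem{PS97}
K. Petersen and K. Schmidt, Symmetric Gibbs measures, Trans. Amer. Math. Soc. 349 (1997) 2775--2811.

\bibitem{RS61}
V. Rokhlin and Ya. Sinai, Construction and properties of invariant measurable partitions, Dokl. Akad. Nauk SSSR 141 (1961) 1038--1041.

\bibitem{Ro88}
A. Rosenthal, Finite uniform generators for ergodic, finite entropy, free actions of amenable groups, Probab. Theory Related Fields 77 (1988) 147--166.

\bibitem{Th08}
J.-P. Thouvenot, Two facts concerning the transformations which satisfy the weak Pinsker property, Ergodic Theory Dynam. Systems 28 (2008) 689--695.

\bibitem{We85}
B. Weiss, Strictly ergodic models for dynamical systems, Bull. Amer. Math. Soc. 13 (1985) 143--146.

\end{thebibliography}
\end{document}
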